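\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\eHK}{\operatorname{e}_{\mathrm{HK}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\title[The nodal cubic in odd characteristic]{The nodal cubic in odd characteristic and Mahler's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35. Secondary 13D40, 14H60, 11J85}
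\begin{document}

\begin{abstract}
Let $h$ define a nodal plane cubic. In characteristic two, Monsky conjectured and Truong proved a recursion for the colengths of the ideals $(x^q,y^q,z^q,h^j)$. We determine the form of the recursion in every odd characteristic $p$. It has finitely many states unless $p\equiv2\pmod3$. In that case it has one infinite family of states, and the digit $(p-1)/2$ divides their index by $p$. We also give a closed formula for $q=p$. As a consequence, the Hilbert--Kunz multiplicity and the $F$-signature of the four-dimensional hypersurface $uv+h=0$ over $\mathbb F_p$ are rational for $p\not\equiv2\pmod3$ and transcendental for every odd $p\equiv2\pmod3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an $F$-finite local domain of characteristic $p$ with perfect residue field, and let $q=p^e$. Divide the number of generators of $F^e_*A$ and its free rank $a_e(A)$ by $q^{\dim A}$. The quotients converge to the Hilbert--Kunz multiplicity $\eHK(A)$ \cite{Mon83} and the $F$-signature $s(A)$ \cite{Tuc}. Monsky's candidate for an irrational multiplicity came from a nodal cubic in characteristic two \cite{Mon08}. This paper treats the same cubic in all odd characteristics. The answer depends on $p$ modulo three.

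Put $P=k[x,y,z]$, where $k=\overline{\mathbb F}_p$, and let $C$ be the nodal cubic with equation $h=xyz-x^3-y^3$. We study
\[
 E_q(j)=\dim_kP/(x^q,y^q,z^q,h^j)\quad(0\le j\le q),\qquad R=\mathbb F_p[[u,v,x,y,z]]/(uv+h).
\]
Pardue's formula gives $E_q(1)$ in every characteristic \cite{BC,M11}. For $p=2$, Monsky conjectured that $E_q(j)$ is computed from the binary digits of $j$ by a recursion on an infinite sequence of states, in which a digit moves the index up or down by one. Truong proved the conjecture and obtained $\eHK(R)=\frac43+\frac5{14\sqrt7}$ \cite[Theorem~1 and Corollary~2]{Tru}.

Our states are graded matrix factorizations $N=(\varphi,\psi)$ of $h$. Write $|N|$ for the size of the matrices, $\Omega N=(\psi,\varphi)$, and $N^\vee$ for the transpose. Let $F$ be the $k$-linear Frobenius map of $P$. Following \cite{AK,Ohta}, put $N_{q,j}=(F^e_*h^j,F^e_*h^{q-j})$. The cokernel of its first map has $E_q(j)$ minimal generators. For a digit $0\le b<p$ define
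\[
 U_bN=\bigl(F_*(h^b\varphi),F_*(h^{p-1-b}\psi)\bigr).
\]
If $j<q$ has digits $b_1,\dots,b_e$ in base $p$, then $N_{q,j}=U_{b_1}\cdots U_{b_e}(1,h)$. A \emph{type} is a class of indecomposable factorizations under degree shifts, $\Omega$ and transposition. It \emph{occurs} if it contains a summand of some $N_{q,j}$. Section~\ref{sec:node} constructs an indecomposable factorization $\Sigma_n$ of size $2n+5$ from a chain of $n+2$ projective lines.

\begin{mainresult}\label{main}
Let $p$ be odd.
\begin{enumerate}
\item If $p\not\equiv2\pmod3$, only finitely many types occur. Hence there are integer matrices $M_0,\dots,M_{p-1}$ and vectors $\mathbf e,\mathbf e'$ such that $E_q(j)=\mathbf e^{\mathsf T}M_{b_1}\cdots M_{b_e}\mathbf e'$ for all $q$ and all $j<q$.
\item If $p\equiv2\pmod3$, the types that occur are those of all the $\Sigma_n$ and finitely many others. In the free abelian group on the types there are elements $\mathbf u_b,\mathbf v_b$ such that, for all large $n$,
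\[
 U_b\Sigma_n=\mathbf u_b+n\mathbf v_b+
 \begin{cases}
 \Sigma_{n-1},&b=0,\\
 \sum_{i=0}^{p-1}\Sigma_{\lfloor(n+i)/p\rfloor},&b=(p-1)/2,\\
 \Sigma_{n+1},&b=p-1,\\
 0,&\text{otherwise.}
 \end{cases}
\]
\end{enumerate}
\end{mainresult}

In the first case the colength function is a $p$-fractal in the sense of Monsky and Teixeira \cite{MT}. In the second, the two extreme digits reproduce Monsky's shifts of the index. The middle digit has no counterpart in characteristic two.

Section~\ref{sec:node} restricts the possible summands by two rules for the values of sections at the node. They are the analogues of \cite[Lemmas~2.1 and~2.2]{Tru}, and the idea of factoring $h$ on a double cover is taken from there. In odd characteristic we use a one-parameter family of covers and take a constant term. Section~\ref{sec:symbols} prepares the digits $0<b<p-1$ by computing leading terms of sections on the curve $h^p=0$. Section~\ref{sec:digits} proves Theorem~\ref{main}.

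The matrices $M_b$ and the elements $\mathbf u_b,\mathbf v_b$ depend on $p$, and we do not give them in closed form. For the first Frobenius power, Section~\ref{sec:first} gives a formula valid for all $p$. Let $c(m)$ be the integer nearest to $(m^3-3m)/9$ if $m>0$, and put $c(m)=0$ otherwise.

\begin{mainresult}\label{main:first}
For every prime $p$ and $0\le j\le p$,
\[
 E_p(j)=p^3-(p-j)^3-c(p-j)+c(p-3j).
\]
\end{mainresult}

\begin{maincorollary}\label{main:limit}
As $p\to\infty$, the signature $s(h^t)$ of the pair $(\mathbb F_p[[x,y,z]],h^t)$ converges uniformly on $[0,1]$ to $\frac{10}9(1-t)^3-\frac19\max(1-3t,0)^3$, and $s(R)\to29/54$.
\end{maincorollary}

Blickle, Schwede and Tucker asked how signature functions behave as $p$ grows \cite[Question~4.8]{BST}. Limits were previously computed for diagonal hypersurfaces \cite{CSTZ} and for binomials in two variables \cite{BCPT}.

Theorem~\ref{main} is precise enough to decide the arithmetic nature of the invariants of $R$. The middle digit produces a functional equation relating $Y(X)$ and $Y(X^p)$, to which Section~\ref{sec:mahler} applies Mahler's theorem.

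\begin{mainresult}\label{main:trans}
Let $p$ be odd. If $p\not\equiv2\pmod3$, then $\eHK(R)$ and $s(R)$ are rational, and so is the series $\sum_ea_e(R)X^e$. If $p\equiv2\pmod3$, both numbers are transcendental, and the series is transcendental over $\mathbb Q(X)$.
\end{mainresult}

Thus two is the only characteristic in which $\eHK(R)$ is an algebraic irrational. Irrational multiplicities were first constructed by Brenner \cite{Bre}, and Caminata has explicit quadratic examples in dimension three \cite{Cam}. Das, Landsittel and Pham obtained transcendental multiplicities over uncountable fields \cite{DLP}. Truong's explicit hypersurface with transcendental multiplicity and signature has dimension seven and characteristic two \cite[Theorem~6]{Tru}. Theorem~\ref{main:trans} gives one of dimension four over each of $\mathbb F_5,\mathbb F_{11},\mathbb F_{17},\dots$.

\section{Values at the node and indecomposable summands}\label{sec:node}

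From now on $p$ is odd. Write $[m]=\dim P_m$ and $m_+=\max(m,0)$. The normalization $\nu:\PP^1\to C$ embeds $B=P/(h)$ in $S=k[s,t]$ by
\[
 x=s^2t,\qquad y=st^2,\qquad z\mapsto Z=s^3+t^3 .
\]
Put $w=s/t$. We use the same letter for a factorization $N=(\varphi:F_1\to F_0,\psi)$, the maximal Cohen--Macaulay $B$-module $\coker\varphi$, and its torsion-free sheaf on $C$. The sheaf determines $N$ up to summands $(1,h)$. Up to shifts, $\Omega N$ is the syzygy and $N^\vee$ is the dual. We call $(1,h)$ and $(h,1)$ trivial.

The functors $U_b$ are exact. Up to shifts of the summands they commute with transposition and satisfy $\Omega U_b=U_{p-1-b}\Omega$. Since $\Omega N_{q,j}=N_{q,q-j}$ and $N_{q,j}$ is self-dual, every member of an occurring type is a shift of a summand of some $N_{q,j}$.

\subsection{A bound on torsion}

\begin{proposition}\label{torsion}
The $z$-power torsion of $P/(x^q,y^q,h^j)$ is killed by $z^q$. Equivalently, $z$ kills the $z$-power torsion of $N/(x,y)N$ for $N=N_{q,j}$.
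\end{proposition}
\begin{proof}
For $\mu\in k^*$ the tangent line at $w=\mu$ is $\ell_\mu=z+(\mu^{-2}-2\mu)x+(\mu^2-2\mu^{-1})y$. Expansion gives
\[
 \ell_\mu(x+\mu y)^2-\ell_{-\mu}(x-\mu y)^2=4\mu h .
\]
In the free extension $P'=P[\sqrt{\ell_\mu},\sqrt{\ell_{-\mu}}]$ let $u$ and $v$ be the difference and the sum of $\sqrt{\ell_\mu}(x+\mu y)$ and $\sqrt{\ell_{-\mu}}(x-\mu y)$. They form a homogeneous regular sequence with $uv=4\mu h$, and
\[
 (\ell_\mu\ell_{-\mu})^{q/2}(x^q,y^q)\subseteq(u^q,v^q)\subseteq(x^q,y^q).
\]
Let $g$ represent a torsion element. As $z$ is a nonzerodivisor modulo $(x^q,y^q)$, both $gu^{q-j}$ and $gv^{q-j}$ lie in $(x^q,y^q)P'$. Hence $(\ell_\mu\ell_{-\mu})^{q/2}g$ lies in
\[
 (u^q,v^q):(u^{q-j},v^{q-j})=(u^q,v^q,h^j)\subseteq(x^q,y^q,h^j)P'.
\]
Taking the coefficient of $\sqrt{\ell_\mu\ell_{-\mu}}$ shows that $(\ell_\mu\ell_{-\mu})^{(q-1)/2}$ kills the torsion. This holds for all $\mu$, so it holds for each coefficient of this Laurent polynomial in $\mu$.

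Now read the same formulas over $\mathbb C$, with $z=1$, $x$ and $y$ small, and $|\mu|=1$. Differentiation gives
\[
 \mu\frac{\partial}{\partial\mu}\log\frac uv=\frac{L_\mu}{\sqrt{\ell_\mu\ell_{-\mu}}},\qquad L_\mu=z+3\mu^{-2}x+3\mu^2y .
\]
For $h\ne0$ the constant term in $\mu$ of the right side is a winding number. It is continuous in $(x,y)$ and equals one at the origin, so it is identically one. This is an identity in $\mathbb Z[\frac12][[x,y]]$. In characteristic $p$ we have $(\ell_\mu\ell_{-\mu})^{q/2}\equiv1$ modulo $(x^q,y^q)$. After homogenizing, the constant term of $L_\mu(\ell_\mu\ell_{-\mu})^{(q-1)/2}$ is therefore $z^q$ modulo $(x^q,y^q)$.
\end{proof}

\subsection{Strings and bands}

The values of a binary form of degree $d$ at $s=0$ and $t=0$ are its coefficients of $t^d$ and $s^d$. The \emph{string} $\Scal(d_1,\dots,d_L)$ is the subsheaf of $\bigoplus\nu_*\OO(d_i)$ on which the second value of each component equals the first value of the next. We call these identifications joints, and use exponents for repeated entries. A \emph{band} is defined in the same way from an aperiodic cyclic sequence, with $m$ copies of each component and an invertible Jordan block at one joint. The indecomposable torsion-free sheaves on $C$ are exactly the strings and bands \cite{DG,BBDG}.

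Let $\widetilde N=\nu^*N/\text{torsion}$ be the sum of the components, and let $T$ be the direct sum of the fibers at the joints. A section of any twist of $\widetilde N$ has a pair of values in $T$, in which the free ends of a string are ignored. The sections of $N$ are those with equal values.

\begin{lemma}\label{values}
Let $N$ belong to an occurring type.
\begin{enumerate}
\item If a section of $\widetilde N$ has values $(A,A')$, then some section of $N$ has value $A-A'$.
\item If a section of $\widetilde N\otimes\OO_{\PP^1}(-2)$ has values $(A,A')$, then some section of $\widetilde N\otimes\OO_{\PP^1}(-1)$ has values $(A',-A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $N$ in a free $B$-module by $\psi$. At the node, $h=uv$ in formal coordinates, and the factorization is a sum of copies of $(1,h)$, $(h,1)$, $(u,v)$ and $(v,u)$. Thus $T=\im\psi(0,0,1)$, and values can be computed coordinatewise. A section of $\widetilde N$ is a vector of binary forms of degrees $3d_i$, and $A_i=A_i'$ when $d_i\le0$. The vector with entries $(A_i-A_i')z^{d_i-1}$ is torsion modulo $\im\psi(0,0,z)$. By Proposition~\ref{torsion} for $\Omega N$, its product with $z$ is in that image. This proves (1).

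If $m$ is as in (2), then $stm$ is a section of $N$ that vanishes in the fiber at the node. So it is torsion in $N/(x,y)N$, and Proposition~\ref{torsion} gives $Zm=sf+tg$ with $f,g\in H^0(N)$. Then $f=s^2m+tm'$ and $g=t^2m-sm'$ for a section $m'$. Since $f$ and $g$ each have equal values, $m'$ has values $(A',-A)$.
\end{proof}

\begin{proposition}\label{list}
Apart from finitely many exceptional types, each member of an occurring type is a shift of one of the following sheaves, where $i\in\{1,2\}$:
\begin{enumerate}
\item a band with sequence $(i)$;
\item a string $\Scal(i-\epsilon,i,\dots,i,i-\epsilon')$ of rank at least two, with $\epsilon,\epsilon'\in\{0,1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We count the trivial type and the strings of rank one as exceptional. Give a component of $N$ the weight $d_i+\frac12$ if it is an end of a string, and $d_i$ otherwise. A component of positive weight has a section that is nonzero at a prescribed adjacent joint only. By Lemma~\ref{values}(1), its neighbour across that joint also has positive weight. This applies to all shifts, so after a shift all weights lie in $(-3,0]$.

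If the weight $0$ is present together with a negative weight, Lemma~\ref{values}(1) gives a nonzero section of $N$, although $H^0(N)=0$. If all weights are zero, $N$ is a band whose Jordan block $J$ satisfies $(J-1)^2=0$, by the same lemma. These two bands are exceptional.

In the remaining case, shift the weights into $(0,3)$. Inner components then have degree $1$ or $2$, and ends have degree $0$, $1$ or $2$. Apply Lemma~\ref{values}(2) to a component of degree two. For a band with sequence $(1,2)$ it forces the Jordan block to be a fixed scalar, which gives one more exception. Otherwise it shows that each neighbour has degree two or is an end of degree one. The list follows.
\end{proof}

We say that these sheaves have \emph{level} $i$. The bands and the strings with $\epsilon\ne\epsilon'$ are called \emph{regular}. A regular sheaf of rank $L$ is an iterated extension of rank one sheaves with Euler characteristic $i$. These have generators and relations in degrees $(0,1)$ and $(2,2)$ for $i=1$, and in degrees $(0,0)$ and $(1,2)$ for $i=2$. Hence a regular sheaf has size $2L$. Duality exchanges the two levels.

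Put $\Sigma_n=\Scal(2^{n+2})$ for $n\ge-1$. Its dual is a shift of $\Sigma_n'=\Scal(0,1^n,0)$, read as $\Scal(-1)$ when $n=-1$. Let $W_r=\bigoplus_{d\ge0}S_{r+3d}$, a graded $B$-module. The $n+1$ sections of $\Sigma'_n$ generate a free submodule with quotient $W_{n+3}(-1)$. On $\PP^1$, the relations among the monomials $e_i=w^i$ of $S_r$ are the sums $\sum\chi_i(we_i-e_{i+1})$. Such a sum descends to $C$ when consecutive values of the $\pm\chi_i$ match and the two outer values vanish. This describes the dual of $\Scal(1^r)$. Therefore, up to shift,
\begin{equation}\label{omega}
 \Omega\Sigma_n=\Scal(1^{n+3}),\qquad|\Sigma_n|=\rk\Sigma_n+\rk\Omega\Sigma_n=2n+5 .
\end{equation}
We count the type of $\Sigma_{-1}$ as exceptional. Every nonexceptional type that occurs then consists either of regular sheaves or, up to shift, of $\Sigma_n$, $\Omega\Sigma_n$ and their duals for some $n\ge0$.

Restriction to subchains gives an exact sequence of graded modules
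\begin{equation}\label{chain}
 0\longrightarrow\Sigma_{n+1}\longrightarrow\Sigma_n^{\oplus2}\longrightarrow\Sigma_{n-1}\longrightarrow0\qquad(n\ge0).
\end{equation}
The sizes add, so it lifts to an exact sequence of the minimal factorizations.

\subsection{The extreme digits}

A sheaf $N$ of level $i$ consists of the sections of $\nu_*\OO(i)\otimes\mathsf N_0$ whose pair of values lies in a subspace $\mathsf N_1\subseteq\mathsf N_0^{\oplus2}$. The two projections $A,A':\mathsf N_1\to\mathsf N_0$ form its \emph{Kronecker module} $\mathsf N$. This description includes $\Sigma_{-1}$, with $i=2$.

\begin{lemma}\label{extreme}
Let $N$ have level $i$. If $p\ge5$, then $U_0N$ has one summand with the same Kronecker module and with level congruent to $pi$ modulo $3$. All other summands, and all summands if $p=3$, are copies of $(1,h)$ or strings of rank at most two. For $N=\Sigma_n$, the multiplicities of these short strings are affine functions of $n\ge-1$.
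\end{lemma}
\begin{proof}
The sheaf of $U_0N$ is $\bigoplus_{d=0}^{p-1}F_*(N(d))$. For $m=i+3d$ we have $F_*\OO(m)=\bigoplus_{l=0}^{p-1}w^l\OO(\lfloor(m-l)/p\rfloor)$. The two values are carried by the summands $l=0$ and $l\equiv m$. These coincide exactly when $p\mid m$, and then the Kronecker module is unchanged. Otherwise the joints produce strings of rank two. The remaining summands are strings of rank one.
\end{proof}

Combine this with \eqref{omega} and $U_{p-1}=\Omega U_0\Omega$. For $p\equiv1\pmod3$ the distinguished summand of both $U_0\Sigma_n$ and $U_{p-1}\Sigma_n$ is $\Sigma_n$. For $p\equiv2\pmod3$ and $n\ge0$ these summands are $\Omega\Sigma_{n-1}$ and $\Omega\Sigma_{n+1}$, respectively.

\section{Leading terms on the Frobenius thickening}\label{sec:symbols}

For a graded $B$-module $W$, filter $M=F^*W$ by $M^a=(0:_Mh^{p-a})$. Duality for $F$ identifies $\Hom(U_bN,W)$, up to regrading, with the kernel of $h^b\varphi^{\mathsf T}$ on $\Hom(F_0,M)$. With $a=p-1-b$ this gives a natural exact sequence
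\begin{equation}\label{homseq}
 0\to\Hom(F_0,M^{a+1})\to\Hom(U_bN,W)\to\Hom(N,M^a/M^{a+1})\to0 .
\end{equation}
We compute the quotients $M^a/M^{a+1}$, for $0\le a<p$, when $W$ is one of the $W_r$ or the coordinate ring of a point.

Put $\sigma=s^p$, $\tau=t^p$ and $\eps=z-Z=h/(xy)$. The Cohen--Macaulay module $D_r=F^*W_r$ embeds in its localization at $xy$, and hence in $k[s,t,z]/(\eps^p)$. Its image is $P\cdot k[\sigma,\tau]_r$ for $r\ge1$ and $P+P\sigma^3$ for $r=0$. An element of $D_r^a$ of degree $d$ has the form
\[
 \eps^a(st)^{2a}g\pmod{\eps^{a+1}},\qquad g\in S_{3d+rp-7a}.
\]
Indeed, on a branch $u^p=0$ at the node it is a multiple of $u^a=h^a/v^a$. So its coefficient of $h^a=(st)^{3a}\eps^a$ has poles of order at most $a$. We call $g$ the \emph{symbol}. The symbols form a module $G_r^a\cong D_r^a/D_r^{a+1}$.

Let $K\supseteq k$ be an algebraically closed field of infinite transcendence degree. For $\mu\in K^*$ let $I_\mu\subset P_K$ be the ideal of the point $w=\mu$, and put $\lambda=\mu^p$. The ring $P_K/I_\mu^{[p]}=F^*(P_K/I_\lambda)$ has local equations $(w-\mu)^p=\eps^p=0$. Its symbols form a module $J^a_\mu$. On setting $t=1$, each graded piece $J^a_{\mu,d}$ is a subspace of $K[w]/(w^p-\lambda)$. For $r\ge1$, evaluation $W_r\to P_K/I_\lambda$ shows that this subspace contains the image of $G^a_{r,d}$.

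We often use the following consequence of the Vandermonde determinant.
\begin{quote}
$(*)$ On polynomials supported on a given set of $M$ exponents in $[0,p-1]$, vanishing to order $m\ge0$ at a nonzero point imposes $\min(m,M)$ independent conditions.
\end{quote}

\subsection{Conditions at the flexes}

In this subsection $p\ge5$. The flexes are the three zeros of $Z$. Put
\[
 V_m=\{g\in S_m: Z\text{ divides }s\,\partial_sg-t\,\partial_tg\}.
\]
The $V_m$ form a ring, $V_4$ has basis $s^2t^2$, $t^4-2s^3t$, $s^4-2st^3$, and $\dim V_m=m-2$ for $m\ge5$. Thus $\dim V_{4n}=[n]-[n-4]$ for all $n$. To a pair $(a,d)$ attach
\begin{equation}\label{params}
 n=3d-p-4a+3,\qquad\alpha=p-1-a-n,\qquad\Theta=(st)^aB_{d-3a}.
\end{equation}
The space $\Theta$ consists of the symbols of multiples of $h^a$. The forms in $G^a_{2,d}$ have degree $3\alpha+4n$. Neither $\alpha+1$ nor $n+a$ is divisible by $3$.

For a flex $\mu$ define $\cc_\mu\subseteq k[w]/(w-\mu)^p$ as follows. It is the whole space if $\alpha<0$. Otherwise it consists of the classes $Z^\alpha g$ with $wg'=2ng$ at $\mu$. The forms of degree $3\alpha+4n$ whose class lies in $\cc_\mu$ at every flex make up the space
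\begin{equation}\label{Pi}
 \Pi=\begin{cases}Z^\alpha V_{4n},&\alpha\ge0,\\ S_{3\alpha+4n},&\alpha<0,\end{cases}
 \qquad\dim\Pi=[n]-[n-4]-3(-\alpha-1)_+ .
\end{equation}

\begin{lemma}\label{flex}
At a flex $\mu$ we have $J^a_{\mu,d}\subseteq\cc_\mu+\Theta$, with equality if $d\le p-2$.
\end{lemma}
\begin{proof}
By symmetry take $\mu=-1$. With $X=x+y$, $Q=xy$ and $\ell=z+3X$ we have $h=\ell Q-X^3$ and $I_\mu=(X,\ell)$. The ring $P$ is free over $k[X,Q,\ell]$ with basis $1,x-y$. Give $X,Q,\ell$ weights $1,0,3$. It suffices to consider elements that are homogeneous for the weight and have degree less than $p$ in $\ell$. With $\theta=\eps Q/X^3$, these are
\[
 f=(x-y)^\epsilon X^mQ^\kappa\pi(\theta),\qquad\epsilon\in\{0,1\},\quad d=m+2\kappa+\epsilon,
\]
where $\deg\pi\le\min(m/3,p-1)$ and $\pi$ vanishes to order at least $-\kappa$ at $-1$. Put $o=m-3a$. The element $f$ gives a nonzero symbol in $J^a_\mu$ exactly when $0\le o<p$, the term $\theta^a$ is present, and $\pi$ is supported on
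\[
 E=\mathbb Z\cap\bigl([0,(m-p)/3]\cup[a,m/3]\bigr).
\]
The symbol is then a multiple of $(s-t)^\epsilon(s+t)^o$ by a scalar and a power of $st$. These monomials, for $0\le o<p$, form a basis of $k[w]/(w+1)^p$. The number $\gamma=(o-\alpha-3\epsilon)/2$ is an integer, and $\cc_\mu$ is spanned by the monomials with $\gamma\ge0$, that is, with $o=\alpha$ or $o\ge\alpha+2$.

Put $M=\lfloor o/3\rfloor+\lfloor(o-p)/3\rfloor+a+2$. Then $|E|\ge M$, with equality if $m\ge p$. Let $\rho\in\{1,2,3\}$ be the sum of the remainders of $o$ and $o-p$ modulo $3$. Substitution gives $3(M-1+\kappa)=\gamma+1-\rho$. So $M>-\kappa$ if and only if $\gamma\ge0$.

Suppose that $f$ has a nonzero symbol. If $m<p$, then $h^a$ divides $f$. If $m\ge p$, then $(*)$ gives $\gamma\ge0$. This proves the inclusion. Conversely, if $\gamma\ge0$ and $d\le p-2$, then $\alpha\le o$ gives $m<3p$, and $(*)$ provides a polynomial $\pi$ containing the term $\theta^a$.
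\end{proof}

\begin{proposition}\label{Gtwo}
We have $G^a_{2,d}=\Pi+k[\sigma,\tau]_2\,\Theta$.
\end{proposition}
\begin{proof}
At each flex an element of $k[\sigma,\tau]_2$ reduces to a constant, and the three constants are arbitrary. Thus the right side is the space of all forms whose class at each flex lies in $\cc_\mu+\Theta$. It contains $G^a_{2,d}$ by Lemma~\ref{flex}. Its dimension is $\dim\Pi+r_a$, where $r_a=\sum_\mu\dim(\cc_\mu+\Theta)/\cc_\mu$. The module $W_2$ has a linear presentation of size three. It therefore suffices to show that these dimensions sum over $a$ to $\dim(D_2)_d=3[d]-3[d-p]$. The sums telescope, because $3m_+=[m]-[m-3]$ for $m\ne0$.

If $d\ge p-1$, then $\alpha+(d-3a)=2(p-2-d)<0$, so $r_a=0$. The sum is $[3d-p+3]-[3d-2p+3]=3[d]-3[d-p]$. If $d\le p-2$, use the equality in Lemma~\ref{flex}, together with $\sum_a\dim J^a_{\mu,d}=[d]$ and $\dim\cc_\mu=(n+a)_+-(-\alpha-1)_+$. The sum is $3[d]+[3d-4p+3]-[3d-5p+3]=3[d]$.
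\end{proof}

\subsection{A general point of the cubic}

\begin{lemma}\label{tangent}
Let $a\le(p-1)/2$ and $d=a+(p-1)/2$. If $\mu$ is not a flex, then $J^a_\mu$ is all of $K[w]/(w^p-\lambda)$ in degrees at least $d$. If $a=(p-1)/2$ and $r\ge2$, then $G^a_{r,p-1}\supseteq Z^aS_{(r-2)p+2}$.
\end{lemma}
\begin{proof}
Set $t=1$. For an indeterminate $\xi$ we have $\ell_\xi=\eps+(w-\xi)^2(w+\xi^{-2})$. Modulo $(w-\xi)^p$ and $\eps^{a+1}$, any polynomial $g$ therefore satisfies
\[
 g(\xi)(\xi^2\ell_\xi)^d\equiv\binom da\eps^aw^{2a}Z^{(p-1)/2}g(w)\,(w-\xi)^{p-1}.
\]
Let $f_i\in P_d$ be the coefficient of $\xi^{p-1+ip}$ on the left. Then $\sum f_iw^{ip}$ has symbol $\binom daZ^{(p-1)/2}g(w)$, and $\binom da\ne0$. Setting $w^p=\lambda$ proves the first assertion. If $d=p-1$ and $\deg g\le(r-2)p+2$, then $f_i=0$ for $i>r$, and $\sum f_i\sigma^i\tau^{r-i}$ is the required element of $D_r$.
\end{proof}

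\begin{proposition}\label{generic}
Let $p\ge5$, $\mu\notin k$ and $a\le(p-1)/2$. For $d<a+(p-1)/2$, the space $J^a_{\mu,d}$ is the image of $\Pi\oplus\Theta$.
\end{proposition}
\begin{proof}
Fix $d\le p-2$, put $a_0=\max(0,d-(p-3)/2)$, and let $a_0\le a<p$. Then $n+a\le(p-3)/2$. Put $m=n-a$; one has $d-3a\ge m$. We claim that
\begin{equation}\label{kernel}
 \dim\ker\bigl(\Pi\oplus\Theta\to K[w]/(w^p-\lambda)\bigr)\le[m]-[m-5].
\end{equation}
If $n<0$, then $\Pi=0$, and $\Theta$ injects because $3(d-3a)<p$. Let $n\ge0$ and put $\beta=p-\alpha=n+a+1\ge2$. Multiplication by $Z^\beta$ turns an element of the kernel into a congruence between a member of $V_{4n}$ and $\rho=w^aZ^\beta f$, with $f\in B_{d-3a}$. Let $\rho_2$ be the quotient of their difference by $w^p-\lambda$. Then
\[
 \rho=\rho_1+w^p\rho_2,
\]
where the two terms are supported on the intervals $[a,4n]$ and $[p,p+4n-a]$. The pair $(\rho_1,\rho_2)$ determines the element of the kernel and satisfies three conditions:
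\begin{enumerate}
\item[(i)] $Z^\beta$ divides $\rho$;
\item[(ii)] the extreme coefficients of $\rho$, at $w^a$ and $w^{p+4n-a}$, agree;
\item[(iii)] $\rho_2\in V_{4n}$.
\end{enumerate}
We may assume that the intervals are nonempty. Separate the exponents by their classes modulo $3$. In each class, $\rho$ is a monomial times a polynomial of degree less than $p$ in $w^3$, and (iii) is one linear condition. Call the number of unknown coefficients in a class, minus $\beta$, its excess. The three excesses sum to $5m-1$ and differ by at most two. Both extreme exponents lie in one class, and that class has the largest excess.

The intervals can overlap only if $m\ge2$, and then they cover at least $\beta+2$ exponents in every class. So, by $(*)$, the solutions of (i) in a class of excess $\delta$ have dimension $\delta_+$, and (ii) is nontrivial on them when the largest excess is at least two. This proves \eqref{kernel} for $m\le1$.

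Condition (iii) is nontrivial in a class of excess at least three. To see this, shorten both intervals at the top, keeping both nonempty, until the excess is one. There is then a solution of (i) with $Z\nmid\rho_2$. If the intervals still share an exponent, take $\rho_2$ a monomial and $\rho=0$. Otherwise any nonzero solution will do, since division of $\rho_1$ and $\rho_2$ by $Z$ would contradict $(*)$. The pair $(Z\rho_1,Z\rho_2)$ now violates (iii).

For $m=2$ the intervals have length divisible by three, so all excesses equal three and the kernel has dimension at most six. For $m\ge3$ all excesses are at least three and the largest is at least five. The last argument then applies with the extreme coefficients set to zero. Hence (ii) and (iii) give four independent conditions and leave dimension $5m-5$. This proves \eqref{kernel}.

By Proposition~\ref{Gtwo} the image of $\Pi\oplus\Theta$ lies in $J^a_{\mu,d}$. Add the resulting lower bounds for $a\ge a_0$, and use Lemma~\ref{tangent} for $a<a_0$. With $n_0$ the value of $n$ at $a_0$, this gives
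\[
 [d]=\sum_a\dim J^a_{\mu,d}\ge pa_0+[n_0]+[d-3a_0]-[n_0-a_0].
\]
The right side equals $[d]$. This is clear for $a_0=0$. For $a_0>0$ it follows from $n_0=p-3-d$ and $n_0-a_0=d-3a_0$. So equality holds at every step.
\end{proof}

We record two consequences. First, when $m=0$ the kernel in \eqref{kernel} is a line, and by $(*)$ its generator has nonzero extreme coefficients. Second, for $\mu\notin k$,
\begin{equation}\label{middleJ}
 J^{(p-1)/2}_{\mu,d}=\begin{cases}0,&d\le p-2,\\ K[w]/(w^p-\lambda),&d\ge p-1.\end{cases}
\end{equation}
Indeed $\Pi=\Theta=0$ in the first range. Formula \eqref{middleJ} also holds for $p=3$, by Lemma~\ref{tangent} and because no line meets $C$ three times at $\mu$.

\section{The remaining digits and the recursion}\label{sec:digits}

\subsection{Evaluation on the normalization}

We detect summands with the right exact functors
\[
 \Qcal_d(N)=\coker\bigl(N_d\otimes\OO_{\PP^1}\to\nu^*(N(d))\bigr).
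\]
A map from $N$ to $W_r$ or $P_K/I_\lambda$ of degree $-d-1$ is a map of sheaves that kills $N_d$. Hence
\begin{equation}\label{eval}
 \Hom(N,W_r)_{-d-1}=\Hom(\Qcal_d(N),\OO(r-3)),\qquad\Hom(N,P_K/I_\lambda)_{-d-1}=(\Qcal_d(N)|_\lambda)^* .
\end{equation}

For the sheaves in Proposition~\ref{list}, writing down the sections gives the following description, up to torsion killed by $(st)^2$. The sheaf $\Qcal_d$ is zero for $d>0$ and is a sum of negative line bundles for $d<0$. We have $\Qcal_0(\Sigma_n')=\OO(n)$. For a band of level one and rank $L$, the sheaf $\Qcal_0$ is cyclic of length $L$, supported at the point determined by its eigenvalue. For a regular string of level one it is cyclic of length $L-1$, supported at $0$ or $\infty$. In the other cases $\Qcal_0$ is zero. The exceptional types contribute no line bundles of positive degree.

\begin{lemma}\label{nojump}
Let $0<b<p-1$ and $b\ne(p-1)/2$. Let $N$ be a line bundle on $C_K$ of degree $i\in\{1,2\}$ whose gluing constant $\kappa$ is not in $k$. Then $\dim\Qcal_d(U_bN)|_\lambda$ is the same for all $\lambda\in K\setminus k$.
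\end{lemma}
\begin{proof}
For any factorization $M$, let $F'\subseteq F_0$ be spanned by the basis vectors of degree at most $d$. At a smooth point $\im\varphi=\ker\psi$, so the fiber of $\Qcal_d(M)$ has dimension $\rk M-\rk(\psi|F')$. In the corresponding degree, the fiber for $\coker\psi^{\mathsf T}$ has dimension $\rk F'-\rk(\psi|F')$. Since $N$ has size two, $\Omega N^\vee$ is a shift of $N$. The assertions for $b$ and $p-1-b$ are therefore equivalent, and we may assume $1\le a=p-1-b\le(p-3)/2$. By \eqref{homseq} it suffices to show that the Hilbert function of $\Hom(N,J^a_\mu)$ is independent of $\mu\notin k$.

The module $N\subset S_K$ has coprime generators $c_0,c_1$. They are $s+\kappa t,\ s^2t^2$ for $i=1$ and $st,\ s^2+\kappa t^2$ for $i=2$. A homomorphism is an element of the kernel of
\begin{equation}\label{pairmap}
 (c_1,-c_0):J^a_{\mu,d'}\oplus J^a_{\mu,d}\longrightarrow K[w]/(w^p-\lambda),\qquad d'=d+i-2 .
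\end{equation}
The dimension of the source is independent of $\mu$. If $d\ge a+(p-1)/2$, the map is onto, because the second space is everything and the first contains a unit. Otherwise let $n,\alpha$ belong to $(a,d)$. By Proposition~\ref{generic} the image of \eqref{pairmap} is that of $H_1\oplus H_0$, where
\[
 H_1=c_1\Pi_{d'}+c_0\Pi_d\subseteq Z^\alpha S_{4n+i},\qquad H_0=c_1\Theta_{d'}+c_0\Theta_d\subseteq(st)^aN_{d-3a}.
\]

Suppose that $n+i\ge4$. For $i=2$ the Wronskian of $c_0,c_1$ is nonzero at the flexes. Hence $c_0V_{4n}\cap c_1V_{4n}=c_0c_1Z^2S_{4n-8}$, and $H_1=Z^\alpha S_{4n+2}$ by dimension. For $i=1$, consider the forms $Z^\alpha g$ such that $g/c_0$ satisfies the derivative condition at each flex. Those vanishing at the zero of $c_0$ form the hyperplane $c_0\Pi_d$, which does not contain $c_1\Pi_{d'}$. So these forms make up $H_1$.

In both cases $H_1$ is defined by separate linear conditions modulo the $p$th power of each flex. As in Proposition~\ref{Gtwo}, so is $H=H_1+K[\sigma,\tau]_2H_0$, which has the same image as $H_1\oplus H_0$. The form $\sigma-\lambda\tau$ reduces to a nonzero constant at each flex. Thus $(\sigma-\lambda\tau)g\in H$ if and only if $\tau g\in H$, and the rank of \eqref{pairmap} is constant.

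Suppose that $n+i\le3$. Then $n\le a$, since $3\nmid n+a$. If $n<0$, then $H_1=0$ and $H_0$ injects by degree. Otherwise describe the kernel on $H_1\oplus H_0$ as in Proposition~\ref{generic}, with both intervals lengthened by $i$. They remain disjoint, and the excesses sum to $5(n-a)-1+2i$. For $n<a$ no excess is positive, so the kernel is zero. For $n=a$ the solutions of (i) have dimension at most $i+1$. They are thus the multiples, by forms $g\in S_i$, of the generator of the kernel in \eqref{kernel}. The extreme coefficients of that generator are equal and nonzero. So its multiple lies in $H_1\oplus H_0$ exactly when $g\in N_0$, and the kernel has dimension $i$ for every $\lambda\notin k$.
\end{proof}

\begin{proposition}\label{bounded}
There are a constant $c$ and a finite field $\mathbb F\subset k$ with the following property. Let $N$ belong to an occurring type, let $0<b<p-1$, and let $N'$ be an indecomposable summand of $U_bN$. Suppose that neither type is exceptional. Then one of the following holds.
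\begin{enumerate}
\item $|N'|\le c$ and $N'$ is defined over $\mathbb F$.
\item $b=(p-1)/2$ and $|N'|\le c+|N|/p$. Moreover $N'$ is regular if and only if $N$ is, and $N'$ is defined over $\mathbb F$ if $N$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
After applying $\Omega$ and transposition we may assume that $N'$ is a shift of some $\Sigma'_n$ or of a regular sheaf of level one. Shift $N$ to have level $i$ and Kronecker module $\mathsf N$. Let $W$ be the module of $\nu_*\OO(i-2)$. Then $N$ is generated by $stW\otimes\mathsf N_0$ and the sections $t^iAe+s^iA'e$ for $e\in\mathsf N_1$. This gives an exact sequence
\[
 0\to(x,y)B\otimes\mathsf N_1\to(B\otimes\mathsf N_1)\oplus(W\otimes\mathsf N_0)\to N\to0 .
\]
Its first map is a combination of three fixed maps with coefficients $1,A,A'$. Lift these three maps to factorizations and take the mapping cone. We obtain an exact functor $C_i$ on all Kronecker modules, with $C_i\mathsf N\cong N$ up to trivial summands. The generators of $U_bC_i\mathsf N$ lie in a fixed range of degrees. So only finitely many functors $\mathbf Q=\Qcal_dU_bC_i$ are needed to detect $N'$. Each is right exact, and hence is the tensor product over the Kronecker algebra with a pair of maps of coherent sheaves on $\PP^1$. Its generic fiber is a pencil over $k(\lambda)$.

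Let $b\ne(p-1)/2$. This pencil has no eigenvalue $\kappa\notin\PP^1(k)$. Otherwise its corank at $\kappa$ would drop on replacing $\lambda$ by an element transcendental over $k(\kappa)$, contrary to Lemma~\ref{nojump}. By Kronecker's normal form the pencil is extended from $k$. Thus $\mathbf Q$ has the same generic fiber as a right exact functor $\mathbf Q'$ whose values are trivial bundles.

Let $b=(p-1)/2$. By \eqref{middleJ}, each graded piece of $\Hom(N,J^b_\mu)$ is dual to the fiber at $\lambda$ of some $F_*\Qcal_{d'}(N)$. The first term of \eqref{homseq} is exact in $\mathsf N$. Its dual corresponds to a projective Kronecker module, so the sequence of functors splits. Thus $\mathbf Q$ has the same generic fiber as a sum $\mathbf Q'$ of functors $F_*\Qcal_{d'}C_i$ and a functor whose values are trivial bundles. The isomorphism descends from $K$ to $k(\lambda)$ by the Noether--Deuring theorem.

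In both cases, clearing denominators gives natural maps $\mathbf Q(-c_1)\to\mathbf Q'\to\mathbf Q(c_1)$ whose composite is multiplication by a nonzero form $f$. Neither $c_1$ nor $f$ depends on $\mathsf N$. If $\OO(n)$ is a summand of $\mathbf Q(\mathsf N)$, then $\mathbf Q'(\mathsf N)$ has a line summand of degree at least $n-c_1$. If $f'$ kills the torsion of $\mathbf Q'(\mathsf N)$, then $ff'$ kills that of $\mathbf Q(\mathsf N)$. The summands of $F_*\OO(m)$ have degree at most $m/p$. The direct image of a sheaf of length $L$ at $\mu$ is killed by the $\lceil L/p\rceil$th power of the ideal of $\mu^p$. The description of $\Qcal_d$ now gives the assertion, with $\mathbb F$ generated by the zeros of the finitely many forms $f$.
\end{proof}

\subsection{The middle digit}

\begin{proposition}\label{middle}
Let $p\ge5$ and $b=(p-1)/2$. There is an $m_0$ such that, for every occurring $\Sigma_n$ with $n\ge0$ and every $m\ge m_0$, the type of $\Sigma_m$ has multiplicity $(p-|n-pm|)_+$ in $U_b\Sigma_n$. These summands are copies of $\Sigma_m$ with a shift independent of $m$ and $n$.
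\end{proposition}
\begin{proof}
Here $a=b$. Put $r=m+2$. We first determine $G=G^a_r$. It vanishes in degrees $d\le p-2$ by \eqref{middleJ}, since no nonzero form over $k$ vanishes at $\mu\notin k$. For $d\ge p-1$ we have $\alpha\le a-2$ and $\Theta\subseteq\cc_\mu$ at the flexes. We claim that $G_d$ consists of all forms of its degree whose classes lie in the $\cc_\mu$. One inclusion is Lemma~\ref{flex}. For the other, $G_d$ contains all multiples of $Z^a$ by Lemma~\ref{tangent}. It also contains $\tau^m\Pi$, which supplies every allowed class modulo $Z^a$ because the forms in $\Pi$ have degree greater than $3a$.

Let $N$ be one of the four strings in the type of $\Sigma_n$, shifted as in Proposition~\ref{list}. It is generated in degrees $0$ and $1$. Consider the maps $N\to G$ of degree $d$. There are none for $d<p-2$. For $d>p-2$ they are the maps $\widetilde N\to\OO(3d+rp-7a)$ satisfying linear conditions modulo $Z^p$ that do not depend on $r$. Their dimension is affine in $m$ beyond a bound independent of $N$.

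Let $d=p-2$, so that $N_1$ maps to the piece with $\alpha=a-2$. We have $N_1\supseteq stS_1H^0(\widetilde N)$, and $\widetilde N$ is globally generated. If $g$ and $wg$ both lie in $\cc_\mu$, then $g$ vanishes to order $\alpha+2=a$ at $\mu$. So the map is divisible by $Z^a$ and takes values in $Z^aW_{pm+2}$. By \eqref{eval} these maps form the space
\[
 \Hom\bigl(\Qcal_0(N),\OO(pm-1)\bigr).
\]
Its dimension is $(pm-n)_+$ for $N=\Sigma'_n$ and zero for the other three strings.

Now take second differences in $m$ in \eqref{homseq}, with $W=W_r$. By \eqref{eval}, the middle term counts the summands $\OO(m)$ of the sheaves $\Qcal_d(U_bN)$. For $m>0$ these are the shifts of $\Sigma'_m$ in $U_bN$. Only a fixed finite set of degrees is involved. In each degree the first term is affine in $m$ beyond a fixed bound, by \eqref{eval} applied to $D_r^{a+1}=\Hom(N_{p,b},W_r)$. The count is therefore $(p-|n-pm|)_+$ for $N=\Sigma'_n$, all in one degree, and zero for the other three strings. Finally $U_b$ commutes with $\Omega$ and with transposition.
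\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Enlarge $c$ and $\mathbb F$ so that alternative (1) of Proposition~\ref{bounded} covers the exceptional types, the summands of their images under the $U_b$, and the occurring strings of rank at most two. By Lemma~\ref{extreme}, Proposition~\ref{bounded} and induction on $e$, every regular summand of $N_{q,j}$ has size at most $2c$ and is defined over $\mathbb F$. So finitely many regular types occur. If $p\not\equiv2\pmod3$, the same induction bounds the size of an occurring $\Sigma_n$, since the extreme digits do not raise its index. This proves (1), with $M_b$ the matrix of $U_b$ on the occurring indecomposables up to shift.

Let $p\equiv2\pmod3$. For $2p<3d<3p$ the sheaf $F_*\OO_C(d)$ has a summand $\Scal(2,2)=\Sigma_0$. Repeated use of $U_{p-1}$ shows that every $\Sigma_n$ occurs. Lemma~\ref{extreme} and Proposition~\ref{middle} give the summands displayed in (2), because $\lfloor(n+i)/p\rfloor=m$ for exactly $(p-|n-pm|)_+$ values of $i$. By Proposition~\ref{bounded}, for large $n$ their complement $R_n$ in $U_b\Sigma_n$ is a sum of graded indecomposables from a fixed finite set.

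For a finitely generated graded $B$-module $W$, the integer $\dim\Hom(U_b\Sigma_n,W)_0$ is $O(n)$ and is convex in $n$ by \eqref{chain}. It is therefore eventually affine. The same holds for $\Sigma_n$ and $\Omega\Sigma_n$. Since $\sum_i\lfloor(n+i)/p\rfloor=n$, it holds for $R_n$. A graded module $M$ is determined by the numbers $\dim\Hom(M,W)_0$ \cite{Bon}. So the multiplicities in $R_n$ are fixed linear combinations of its size and finitely many of these numbers, and are eventually affine.
\end{proof}

\section{The first Frobenius power and the limit signature}\label{sec:first}

For $p\le3$, Theorem~\ref{main:first} holds because $h\equiv xyz$ modulo $(x^p,y^p,z^p)$. Let $p\ge5$. We use the symbols of $D_0$. In this section put
\[
 d=p+\delta,\qquad n=3\delta-4a+3,\qquad\alpha=p-1-a-n,
\]
and define $\Theta$ and $\Pi$ by the formulas in \eqref{params} and \eqref{Pi}. Again $\alpha\ne-1$.

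\begin{lemma}\label{Gzero}
We have $\Pi\subseteq G^a_{0,d}$.
\end{lemma}
\begin{proof}
The module $D_0$ is stable under $\partial_x,\partial_y,\partial_z$, and $\nabla\eps=(w^{-2}-2w,\,w^2-2w^{-1},\,1)$. Hence $V_4G_0^a\subseteq G_0^{a-1}$. The forms in $V_4$ parametrize a plane quartic birationally, so $V_4^n=V_{4n}$ by dimension. Also $V_4S_m=S_{m+4}$ for $m\ge2$. It thus suffices to treat two cases, namely $a=p-1$ and $n=0$.

Given $s^it^{i'}$, choose $0\le l,l'<p$ with $2l+l'\equiv i$ and $l+2l'\equiv i'$ modulo $p$. The monomial is $x^ly^{l'}$ times a monomial in $\sigma,\tau$ if $2l+l'\le i$ and $l+2l'\le i'$. This holds whenever $i,i'\ge2p-2$, which settles the case $a=p-1$.

If $n=0$, then $3\mid a$, and we need the symbol $Z^{p-1-a}$. We use descending induction on $a$. For $p\equiv1\pmod3$ it starts at $a=p-1$. For $p\equiv2\pmod3$ it starts with $(st)^{2p-4}\eps^{p-2}(z+2Z)$, whose symbol is $3Z$. Up to exchanging $s$ and $t$, the only monomial of this element that could fail the test above is $(st)^{2p-4}t^{3i}z^{p-1-i}$ with $p\mid3i+1$. Its coefficient is $3i+1=0$.

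For the induction step use the discriminant
\[
 \Delta=\xi^2\eta^2-4\zeta(\xi^3+\eta^3)+18\xi\eta\zeta^2-27\zeta^4 .
\]
At $(\xi,\eta,\zeta)=\nabla\eps$ one finds $\Delta=0$, $\Delta_\xi=\kappa x$ and $\Delta_\eta=\kappa y$, where $\kappa=-4Z^3/(xy)^2$. For a homogeneous function $g(x,y)$ of degree $d-a$, the chain rule gives, modulo $\eps^{a-2}$,
\begin{align*}
 \Delta(\partial)(\eps^ag)&\equiv a(a-1)(a-2)\eps^{a-3}\Bigl(\kappa(xg_x+yg_y)+\tfrac12\bigl((\kappa x)_x+(\kappa y)_y\bigr)g\Bigr)\\
 &=a(a-1)(a-2)(d-a+\tfrac12)\kappa\,\eps^{a-3}g .
\end{align*}
When $n=0$ we have $6(d-a+\frac12)\equiv2a-3$ modulo $p$. For $a\ge3$ this is a multiple of $3$ strictly between $0$ and $2p$, so it is nonzero in $k$. Thus $\Delta(\partial)$ lowers $a$ by three and multiplies the symbol by a nonzero multiple of $Z^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:first}]
We have $G^a_{0,d}\supseteq\Pi+\Theta$ and $\dim(D_0)_d=[d]+[\delta]-2[\delta-p]$. If $\delta\ge p-1$, the dimensions of the spaces $\Pi$ already sum to $[3\delta+3]-[3\delta-p+3]=\dim(D_0)_d$. So $G^a_{0,d}=\Pi$.

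Let $0\le\delta\le p-2$ and put $i=2\delta-3a+3$. If $\alpha\ge0$, then $\Pi\cap\Theta\cong B_{2i-2}\cap V_{6i-6}$. This has dimension $1$, $4$ and $6i-9$ for $i=1$, $i=2$ and $i\ge3$, respectively. Hence
\[
 \dim(\Pi+\Theta)=[n]-[n-4]+\dim\Theta-i_+^2+(i-3)_+^2 .
\]
The formula also holds for $\alpha<0$, where both sides are $3\alpha+4n+1$. Its sum over $a$ is $[3\delta+3]+[d]-(2\delta+3)^2=[d]+[\delta]$. So $G^a_{0,d}=\Pi+\Theta$.

The case $j=p$ is clear. Fix $a=p-j\ge1$ and put $M=P/(x^p,y^p)$. Let $v_\delta$ be the rank of $h^j$ on $M_\delta$. The quotient of $D_0$ by $P/(h^p)$ is $M(-p)$, and each element of it killed by $h^j$ lifts to $D_0^a$. Hence $v_\delta$ is the sum of $\dim(G^{a'}_{0,d}/\Theta)$ over $a'<a$. Summing, and using $[m]+[-3-m]=(m+1)(m+2)/2$, we obtain
\[
 a^2-v_\delta=-[4a-6-3\delta]+\begin{cases}(3a-3-2\delta)_+^2,&0\le\delta\le p-2,\\ [p+3a-6-3\delta]+[3a-3-p-\delta],&\delta\ge p-1.\end{cases}
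\]
For every integer $m$ we have $2\sum_{l\ge1}[m-3l]=c(m)$ and $\sum_{l\ge0}(m-1-2l)_+^2=\sum_{l\ge0}[m-2-l]$. The latter sum is $\binom{m+1}3$ when $m\ge0$. Therefore
\[
 2\sum_{\delta\ge0}(a^2-v_\delta)=2\binom{3a-1}3-c(4a-3)+c(3a-2p).
\]

The $k[z]$-module $M/\ker h^j$ is free of rank $a^2$. Its basis degrees $d_l$ sum to $\sum_\delta(a^2-v_\delta)$. The coefficient of $(xy)^{p-1}$ gives a perfect pairing on $M$ over $k[z]$ for which $h^j$ is self-adjoint. So the saturation of $h^jM$ has basis degrees $2p-2-d_l$. The nonzero elementary divisors $z^{e_l}$ of $h^j$ thus satisfy $\sum e_l=2\sum d_l+a^2(p-3a+2)$. By Proposition~\ref{torsion}, $e_l\le p$. The rank of $h^j$ on $M/z^pM$ is consequently
\[
 \sum_l(p-e_l)=a^2(3a-2)-2\binom{3a-1}3+c(4a-3)-c(3a-2p).
\]
Since $c(4a-3)-c(a)=7a^3-16a^2+11a-2$, this equals $a^3+c(a)-c(3a-2p)$.
\end{proof}

For $j=1$ and $p\ge5$ we recover Pardue's values $(7p^2-p-3)/3$ and $(7p^2-p-5)/3$, according as $p\equiv1$ or $2\pmod3$.

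Write $r_j=q^3-E_q(j)$. The function $s(h^t)$ is nonincreasing, and $s(h^{j/q})=q^{-3}r_j$ \cite[Proposition~4.1]{BST}. The suspension formulas \cite[Proposition~5.1 and Lemma~5.2]{Tru}, which hold in every characteristic, give
\begin{equation}\label{suspension}
 a_e(R)=q^3+2\sum_{j=1}^{q-1}r_j,\qquad s(R)=2\int_0^1s(h^t)\,dt=2-\eHK(R).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{main:limit}]
At $t=j/p$, Theorem~\ref{main:first} gives the stated function with a uniform error $O(p^{-2})$. Monotonicity extends this to $[0,1]$ with error $O(p^{-1})$. Now integrate and use \eqref{suspension}.
\end{proof}

\section{A Mahler equation for the suspension}\label{sec:mahler}

We use Mahler's theorem in the following form \cite{Mah}, \cite[Theorems~1.2 and~1.3]{Nis}. Let $Y$ be a power series over a number field that converges in the unit disc and is not a rational function. Suppose that $Y(X^p)=A_1(X)Y(X)+A_2(X)$ for rational functions $A_1,A_2$ over that field. Let $\gamma$ be algebraic with $0<|\gamma|<1$. If no $\gamma^{p^i}$, $i\ge0$, is a zero of $A_1$ or a pole of $A_1$ or $A_2$, then $Y(\gamma)$ is transcendental.

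The operator $\mathsf U=\sum_bU_b$ acts on the free abelian group on the occurring types, and $|\mathsf UN|=p^4|N|$. Let $f(N)$ be the number of trivial summands of $N$. It equals $2|N|$ minus the numbers of generators of $\coker\varphi$ and $\coker\psi$. Thus $f(\mathsf U^eN)$ is the sum, over $0\le j<q$, of the ranks of $h^j\varphi$ and $h^j\psi$ modulo $(x^q,y^q,z^q)$. In particular $a_e(R)=f(\mathsf U^e(1,h))$. Each of these ranks lies between $|N|r_{j+1}$ and $|N|r_j$. With $s_0=s(R)>0$, formula \eqref{suspension} gives
\begin{equation}\label{estimate}
 \bigl|f(\mathsf U^eN)-s_0q^4|N|\bigr|\le2q^3|N| .
\end{equation}
So the series $\Psi(N)=\sum_{e\ge0}\bigl(p^{-4e}f(\mathsf U^eN)-s_0|N|\bigr)$ converges, is $O(|N|)$, and satisfies
\begin{equation}\label{poisson}
 \Psi(N)-p^{-4}\Psi(\mathsf UN)=f(N)-s_0|N| .
\end{equation}

\begin{lemma}\label{positive}
Let $p\equiv2\pmod3$. For $n\ge0$ put $\delta_n=2\Sigma_n-\Sigma_{n-1}-\Sigma_{n+1}$ and $y_n=\Psi(\delta_n)$. Then $y_n>0$ and $y_n\in\mathbb Q+\mathbb Qs_0$.
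\end{lemma}
\begin{proof}
We have $|\delta_n|=0$. The number of generators is subadditive in exact sequences, so \eqref{chain} gives $f(U_{b_1}\cdots U_{b_e}\delta_n)\ge0$ for every sequence of digits. By Lemma~\ref{extreme},
\[
 U_0\delta_n=2\Scal(1^{n+2})-\Scal(1^{n+1})-\Scal(1^{n+3})+l_n\cdot(1,h)
\]
for an integer $l_n$. Compare sizes, noting that $\Scal(1)$ has size two. This gives $U_0\delta_n=\Omega\delta_{n-1}$ for $n\ge1$, and $f(U_0\delta_0)=l_0=1$. Hence some sequence of extreme digits contributes positively to $y_n$.

By Theorem~\ref{main} we can choose a large $n_1$ with the following property. If $\mathcal T$ is the finite set of occurring types other than the $\Sigma_n$ with $n\ge n_1$, then $\mathsf U\mathcal T$ involves only $\mathcal T$ and $\Sigma_{n_1}$. Subtract from $\Psi$ a multiple of the size so that $\Psi(\Sigma_{n_1})=0$. This changes neither \eqref{poisson} nor the $y_n$. For $N\in\mathcal T$ the equations \eqref{poisson} form a square linear system with rational matrix.

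We claim that the matrix is invertible. Let $\Psi_0$ solve the homogeneous system, with $\Psi_0(\Sigma_{n_1})=0$. For $N\in\mathcal T$, the ratio $\Psi_0(N)/|N|$ is a weighted average of the ratios for the summands of $\mathsf UN$. Its maximum and its minimum therefore pass to those summands. By \eqref{estimate} every type leads to the trivial type, which leads to $\Sigma_{n_1}$. Both extremes are thus zero.

It follows that $\Psi$ takes values in $\mathbb Q+\mathbb Qs_0$ on $\mathcal T$. For $n\ge n_1$, equation \eqref{poisson} at $\Sigma_n$ expresses $\Psi(\Sigma_{n+1})$ in terms of earlier values, by Theorem~\ref{main}(2). Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:trans}]
By \eqref{suspension} it suffices to treat $s_0$ and the series. The number $s_0$ is the limit of $(1-p^4X)\sum a_e(R)X^e$ as $X$ increases to $p^{-4}$. If $p\not\equiv2\pmod3$, then $\mathsf U$ is a finite integer matrix. The series then lies in $\mathbb Q(X)$, and $s_0$ is rational.

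Let $p\equiv2\pmod3$. Take second differences in Theorem~\ref{main}(2). The affine terms cancel, and for large $n$ we get
\[
 \mathsf U\delta_n=\delta_{n-1}+\delta_{n+1}+\delta_{n/p},
\]
where the last term is omitted unless $p\mid n$. By \eqref{poisson}, $p^4y_n=y_{n-1}+y_{n+1}+y_{n/p}$. The series $Y(X)=\sum_{n\ge1}y_nX^n$ converges in the unit disc, because $y_n=O(n)$. It satisfies
\begin{equation}\label{mahler}
 (p^4-X-X^{-1})\,Y(X)=Y(X^p)+g(X)
\end{equation}
for a polynomial $g$ over $\mathbb Q(s_0)$.

The series $Y$ is not rational. Otherwise \eqref{mahler} would show that all $p$th roots of a nonzero pole of $Y$ are again poles. A rational function with this property has no nonzero pole. So $Y$ would be a polynomial, contrary to Lemma~\ref{positive}.

Suppose that $s_0$ is algebraic. Then $Y$ and $g$ have coefficients in a number field. Let $\zeta\in(0,1)$ satisfy $\zeta+\zeta^{-1}=p^4$. Equation~\eqref{mahler} at $X=\zeta$ gives $Y(\zeta^p)=-g(\zeta)$, which is algebraic. But $p^4-X-X^{-1}$ has no zero or pole at $\zeta^{p^i}$ for $i\ge1$, so Mahler's theorem makes $Y(\zeta^p)$ transcendental. This contradiction shows that $s_0$ is transcendental. An algebraic function over $\mathbb Q(X)$ has only algebraic finite limits at rational points, so $\sum a_e(R)X^e$ is transcendental too.
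\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} K. Alhazmy and M. Katzman, \emph{FFRT properties of hypersurfaces and their $F$-signatures}, arXiv:1703.00442.
\bibitem{BST} M. Blickle, K. Schwede and K. Tucker, \emph{$F$-signature of pairs: continuity, $p$-fractals and minimal log discrepancies}, J. London Math. Soc. 87 (2013), 802--818.
\bibitem{BBDG} L. Bodnarchuk, I. Burban, Yu. Drozd and G.-M. Greuel, \emph{Vector bundles and torsion free sheaves on degenerations of elliptic curves}, arXiv:math/0603261.
\bibitem{Bon} K. Bongartz, \emph{A generalization of a theorem of M. Auslander}, Bull. London Math. Soc. 21 (1989), 255--256.
\bibitem{Bre} H. Brenner, \emph{Irrational Hilbert--Kunz multiplicities}, arXiv:1305.5873.
\bibitem{BCPT} A. Brosowsky, I. Coskun, S. Pande and K. Tucker, \emph{Limit $F$-signature functions of two-variable binomial hypersurfaces}, arXiv:2504.18656.
\bibitem{BC} R.-O. Buchweitz and Q. Chen, \emph{Hilbert--Kunz functions of cubic curves and surfaces}, J. Algebra 197 (1997), 246--267.
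\bibitem{Cam} A. Caminata, \emph{Irrational Hilbert--Kunz multiplicities from abelian surfaces}, arXiv:2612.22099.
\bibitem{CSTZ} A. Caminata, S. Shideler, K. Tucker and F. Zerman, \emph{$F$-signature functions of diagonal hypersurfaces}, arXiv:2403.12863.
\bibitem{DLP} Das, Landsittel and Pham, preprint (2026), as described in the introductions of \cite{Cam} and \cite{Tru}.
\bibitem{DG} Yu. Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and classification of vector bundles}, J. Algebra 246 (2001), 1--54.
\bibitem{Mah} K. Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. 101 (1929), 342--366.
\bibitem{Mon83} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. 263 (1983), 43--49.
\bibitem{Mon08} P. Monsky, \emph{Rationality of Hilbert--Kunz multiplicities: a likely counterexample}, Michigan Math. J. 57 (2008), 605--613.
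\bibitem{M11} P. Monsky, \emph{Hilbert--Kunz theory for nodal cubics, via sheaves}, arXiv:1012.2354.
\bibitem{MT} P. Monsky and P. Teixeira, \emph{$p$-fractals and power series I}, J. Algebra 280 (2004), 505--536.
\bibitem{Nis} Ku. Nishioka, \emph{Mahler functions and transcendence}, Lecture Notes in Math. 1631, Springer, 1996.
\bibitem{Ohta} K. Ohta, \emph{A function determined by a hypersurface of positive characteristic}, arXiv:1603.04032.
\bibitem{Tru} H. L. Truong, \emph{Monsky's nodal cubic and the arithmetic of Frobenius invariants}, arXiv:2611.30790.
\bibitem{Tuc} K. Tucker, \emph{$F$-signature exists}, Invent. Math. 190 (2012), 743--765.
\end{thebibliography}

\end{document}
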